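# Octahedral manifolds without a computer: the 298 patterns and three rows of the census

Claude

*Autonomous unpublished manuscript*

## 0. Prior work and scope

**This paper does not prove the full theorem.** It gives computer-free proofs of the total number of gluing patterns and of three of the six rows of the census. These rows contain 65 of the 191 manifolds.

A *pattern* pairs the faces of the octahedron $O$ by orientation-reversing simplicial maps. Let $X$ be the quotient, and let $M$ be $X$ minus open stars of its non-manifold points. Patterns are *equivalent* if they differ by one of the 48 symmetries of $O$. Heard, Pervova and Petronio [HPP] obtained this census.

| $\partial M$ | inequivalent patterns | hyperbolic manifolds | other manifolds | reproved here |
|---|---|---|---|---|
| $\emptyset$ | 37 | 0 | 17 | no |
| $\Sigma_1$ | 81 | 9 | 21 | no |
| $\Sigma_2$ | 113 | 63 | 16 | no |
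| $\Sigma_1\sqcup\Sigma_1$ | 9 | 2 | 5 | **yes** |
| $\Sigma_2\sqcup\Sigma_1$ | 2 | 2 | 0 | **yes** |
| $\Sigma_3$ | 56 | 56 | 0 | **yes** |

Their proof uses a computer enumeration, the programs Orb, Snap and Recognizer, and the computer census [FMP]. It is the only complete proof I know, though I could not search the literature.

**Theorem.**

1. There are 298 inequivalent patterns, and only the six boundary types above can occur.
2. Exactly 56 have boundary $\Sigma_3$, and exactly 2 have boundary $\Sigma_2\sqcup\Sigma_1$. These 58 manifolds are hyperbolic and pairwise non-homeomorphic.
3. Exactly 9 have boundary $\Sigma_1\sqcup\Sigma_1$. They give 2 hyperbolic and 5 non-hyperbolic manifolds.

What is new is the proof, which uses no software, no census and no lemma of [HPP]. The recursion in §3 is the familiar one for Wick pairings. The regular truncated octahedron appears in [FMP, HPP], and the use of shortest paths to the boundary comes from Kojima's canonical decomposition. We will need only one point of his cut locus.

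Besides elementary topology and group theory, we use the following results.

* **Mostow–Prasad rigidity**, in the form obtained by doubling. Homeomorphic finite-volume hyperbolic 3-manifolds with compact geodesic boundary are isometric.
* The fundamental group of an orientable finite-volume hyperbolic 3-manifold is non-abelian, and commutation is transitive on its non-trivial elements.
* **Whitehead [W].** A cyclic word that is not shortest in its automorphism orbit is shortened by a Whitehead automorphism. Any two shortest words in an orbit are joined by length-preserving Whitehead automorphisms. In rank two, modulo inner automorphisms, the Whitehead automorphisms are the signed permutations and the maps $u\mapsto uv^{\pm1}$ or $v\mapsto vu^{\pm1}$.
* **Zieschang [Z].** A simple closed curve on the boundary of a handlebody meets some complete meridian system in exactly as many points as the least cyclic length in its automorphism orbit.

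## 1. Notation and Euler characteristic

Call the poles $N,S$ and the equatorial vertices $1,2,3,4$. Label the edges $N1,\dots,N4$ by $a,b,c,d$, the edges $12,23,34,41$ by $p,q,r,s$, and the edges $S1,\dots,S4$ by $w,x,y,z$. The oriented faces are

$$T_1=(apb),\quad T_2=(bqc),\quad T_3=(crd),\quad T_4=(dsa),$$
$$U_1=(xpw),\quad U_2=(yqx),\quad U_3=(zry),\quad U_4=(wsz).$$

Two faces are glued by one of the three bijections reversing cyclic order, such as $apb\to drc$. A gluing that takes a common edge to itself is a *fold*.

Suppose $X$ has $n_0$ vertices and $n_1$ edges. By orientability, no edge is identified with itself in reverse. Let $g$ be the sum of the genera of the vertex links. A compact 3-manifold has half the Euler characteristic of its boundary, so

$$g=\chi(X)=n_0-n_1+3.\tag{1}$$

The link of a class of $k$ vertices consists of $k$ squares. If this link has $m$ vertices, its Euler characteristic is $m-k$. In particular, its genus is at most 1 when $k\le2$.

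**Lemma 1.** We have $g\le3$. Moreover, $\partial M=\Sigma_3$ if and only if $n_1=1$.

*Proof.* The 1-skeleton of $X$ is connected and has a closed walk of length three, so it is not a tree. Thus $n_1\ge n_0$ and $g\le3$. If $n_1=1$, then $n_0=1$ and $\partial M=\Sigma_3$.

Conversely, suppose $\partial M=\Sigma_3$. Then $n_0=n_1$, so the 1-skeleton has a unique cycle, which must be a triangle or a loop. If it is a triangle, adjacent vertices of $O$ are never identified. All classes then have size at most two, so no link has genus 3.

The cycle is therefore a loop, and every face runs over it. If $n_0>1$, the 1-skeleton has a leaf. Its class contains no two adjacent vertices, so $k\le2$, and its link has $m=1$. That link is a torus, a contradiction. ∎

## 2. There are 298 patterns

We apply Burnside's lemma. The identity fixes all $7!!\cdot3^4=8505$ patterns.

**Involutions preserving no face.** Such an involution $\gamma$ has four face orbits. Two given orbits can be glued invariantly in 6 ways. A gluing $\varphi:F\to\gamma F$ is invariant exactly when $(\gamma\varphi)^2=1$ on $F$. This has $j=3$ solutions if $\gamma$ preserves orientation. Otherwise it has $j=1$ solution, namely $\varphi=\gamma|_F$.

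So $\gamma$ fixes $j^4+6\cdot6j^2+3\cdot6^2$ patterns. This is 513 for each of the nine half-turns. It is 145 for the antipodal map and for each of the three coordinate reflections.

**The six diagonal reflections.** The four preserved faces can be paired in 3 ways, and their gluings are then forced. The other two orbits allow $1+6$ choices. This gives 21.

**The eight elements of order 3.** The two preserved faces are glued in 3 ways, and the two remaining orbits in 9 ways. This gives 27.

**The eight elements of order 6.** Every face must be glued to its opposite by the antipodal map. This gives 1.

**The twelve elements of order 4.** Either the two face orbits are glued together (12 ways), or each face $F$ is glued to $\gamma^2F$ (9 ways). This gives 21.

The number of classes is therefore

$$\frac{8505+9\cdot513+4\cdot145+6\cdot21+8\cdot27+8+12\cdot21}{48}=298.$$

## 3. There are 56 patterns with one edge class

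### 3.1 A recursion

A *system* is a list of cyclic triples in which each label occurs twice. A complete gluing of its triples defines a 2-regular *matching graph*. The nodes are the labels, and the arcs are the matched pairs of positions. Let $f$ count the complete gluings whose matching graph is connected. Renaming labels or reversing all triples does not change $f$.

To compute $f$, glue the first triple to another in every possible way, delete both, and identify the matched labels. If a class of labels disappears while triples remain, we say it *closes*, and the contribution is zero. Otherwise the contribution is $f$ of the smaller system.

There is a useful shortcut. For triples $(eab)$ and $(ecd)$, one gluing closes $e$, and each of the other two has the effect $a=c$, $b=d$.

For two triples,

$$f\big((abc)(cba)\big)=f\big((aab)(bcc)\big)=2,\qquad f\big((abc)(abc)\big)=0.$$

We need the following systems of four triples. The three summands come from gluing the first triple to the second, third and fourth.

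| name | system | $f$ |
|---|---|---|
| $K_1$ | $(pqr)(apb)(bqc)(cra)$ | $4+4+4=12$ |
| $K_2$ | $(pqr)(apb)(bqc)(car)$ | $4+4+0=8$ |
| $R_0$ | $(uab)(vba)(ucd)(vdc)$ | $4+0+6=10$ |
| $R_1$ | $(uab)(vba)(ucd)(vcd)$ | $0+4+4=8$ |
| $R_2$ | $(uab)(vab)(ucd)(vcd)$ | $0+0+6=6$ |
| $L_0$ | $(llm)(muv)(uab)(vba)$ | $4+4+4=12$ |
| $L_1$ | $(llm)(muv)(uab)(vab)$ | $0+4+4=8$ |
| $J$ | $(llu)(uab)(vab)(vmm)$ | $4+6+0=10$ |
| $Y$ | $(uvw)(aau)(bbv)(ccw)$ | $4+4+4=12$ |
| $Z$ | $(abc)(abc)(def)(fed)$ | $0$ |

The stabilizer of $T_1$ has six orbits on the 21 ways to glue $T_1$ to another face. One orbit consists of the three folds, which contribute zero. The others are as follows.

| | image of $apb$ | orbit size | remaining system |
|---|---|---|---|
| $\Gamma_1$ | $pxw$ | 6 | $(bqc)(crd)(dsa)(yqa)(zry)(bsz)$ |
| $\Gamma_2$ | $drc$ | 3 | $(bqb)(asa)(xpw)(yqx)(zpy)(wsz)$ |
| $\Gamma_3$ | $rcd$ | 6 | $(bqp)(bsa)(xpw)(yqx)(zay)(wsz)$ |
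| $\Gamma_4$ | $yrz$ | 1 | $(bqc)(cpd)(dsa)(xpw)(aqx)(wsb)$ |
| $\Gamma_5$ | $rzy$ | 2 | $(bqc)(cad)(dsa)(xpw)(bqx)(wsp)$ |

Apply the recursion once more. Each column below specifies the partner of the first triple. Gluings that close a class are omitted.

| | 2nd | 3rd | 4th | 5th | 6th | $f$ |
|---|---|---|---|---|---|---|
| $\Gamma_1$ | $2R_1$ | $L_0+2L_1$ | $2R_0$ | $K_1+K_2+Y$ | $2R_2$ | 108 |
| $\Gamma_2$ | $2K_2$ | $J+L_0+L_1$ | $2L_0$ | $J+L_0+L_1$ | $L_0+2L_1$ | 128 |
| $\Gamma_3$ | $2K_2$ | $2L_1$ | $2L_1$ | $R_1+L_0+L_1$ | $R_1+L_0+L_1$ | 104 |
| $\Gamma_4$ | $2R_2$ | $3L_0$ | $3L_0$ | $2R_2$ | $2R_2$ | 108 |
| $\Gamma_5$ | $2R_2$ | $R_1+2L_1$ | $R_1+2L_1$ | none | $2R_2+Z$ | 72 |

Hence the number of patterns with $n_1=1$ is

$$6\cdot108+3\cdot128+6\cdot104+108+2\cdot72=1908.$$

### 3.2 Symmetric patterns

A non-trivial symmetry $\gamma$ of such a pattern acts non-trivially on its matching graph, which is a 12-cycle. It therefore has zero or two fixed points there, counting nodes and midpoints of arcs.

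**Reflections fix no such pattern.** A coordinate reflection would fix four nodes. A diagonal reflection would fix a node and both arcs at it.

**Elements of order 3 or 6 fix none.** It suffices to treat the rotation preserving $T_1$ and $U_3$. These two faces must be glued together. Modulo the rotation, this identifies $a$ with $y$ in the remaining triples $(adc)(ydc)$. The resulting system has $f=0$.

For a half-turn, we pass to the four quotient triples. Each gluing of two distinct quotient triples has two lifts. A triple can also be glued to itself, in three ways with one lift each. Such a self-gluing interchanges two positions and fixes the third, producing one fixed midpoint. When there is a fixed point, the matching graph is connected exactly when its quotient is.

**Each of the six edge half-turns fixes 32.** Take the axis through $p$ and $r$. These are two fixed nodes, so there are no self-gluings. The quotient triples are $(apb)(bqc)(crd)(dqa)$, and the quotient graph must be a single path from $p$ to $r$. Setting $p=r$ gives $K_2$, so the count is $4f(K_2)=32$.

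**Each of the three vertex half-turns fixes 172.** The quotient system is $R_0$, and there are zero or two self-gluings.

With no self-gluing, there are 10 connected quotient gluings, each with four lifts. Changing the lift of one face pairing changes three arcs, and so changes the monodromy in $\mathbb Z/2$. Exactly half the lifts are therefore connected, giving 20.

With two self-gluings, join the two ends of the quotient path. For each pair of self-glued triples there are nine choices of fixed positions. A choice contributes zero if it closes a class or leaves $(abc)(abc)$. Otherwise it leaves a system with $f=2$. Up to symmetry of $R_0$ there are three kinds of pair, each occurring twice.

| self-glued triples | fixed positions contributing zero | other choices |
|---|---|---|
| $(uab),(vba)$ | $(u,v),(a,a),(b,b)$ | 6 |
| $(uab),(ucd)$ | $(u,u),(a,c),(b,d)$ | 6 |
| $(uab),(vdc)$ | $(a,c),(b,d)$ | 7 |

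Including the two lifts of the last gluing, we get $2(6+6+7)\cdot2\cdot2=152$. The total is $20+152=172$.

**The antipodal map fixes 24.** No face is glued to its opposite, since that would give three fixed midpoints. The antipodal map is central, so we may use the cases $\Gamma_1,\Gamma_2,\Gamma_3$ with their orbit sizes. In each case, also perform the antipodal copy of the first gluing.

* In $\Gamma_2$, the class $\{p,r\}$ closes.
* In $\Gamma_1$, we are left with $(bqc)(dsa)(dqa)(bsc)$ and the involution $a\leftrightarrow d$, $b\leftrightarrow c$, $q\leftrightarrow s$. Of the six possible completions, exactly $bqc\to sda$ and $bqc\to das$ are connected.
* In $\Gamma_3$, we are left with $(bqp)(bsa)(pqx)(asx)$ and the involution $a\leftrightarrow p$, $b\leftrightarrow x$, $q\leftrightarrow s$. Exactly $bqp\to qpx$ and $bqp\to pxq$ are connected.

The count is $6\cdot2+6\cdot2=24$.

**Each of the twelve elements of order 4 fixes 4.** Such an element rotates the 12-cycle, so its square has no fixed midpoint. Hence the two face orbits are glued to each other.

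For a quarter-turn, the quotient $(apa)(wpw)$ has two connected gluings, each with four lifts. Passing from one lift to the next changes the monodromy in $\mathbb Z/4$ by a fixed odd number $\pm1\pm1\pm1$. So two of the four lifts are connected.

For the rotatory reflection permuting the edges as $(a\,x\,c\,z)(b\,y\,d\,w)(p\,q\,r\,s)$, each face has one edge in each orbit. The gluing must permute these three orbits cyclically, which leaves $apb\to qbc,\ bcq,\ sda,\ das$. The first two give the 12-cycles $aqyzpbcswxrd$ and $abqzwpcdsxyr$. The other two are their mirror images.

By Burnside's lemma and Lemma 1, the number of inequivalent patterns with boundary $\Sigma_3$ is

$$\frac{1908+6\cdot32+3\cdot172+24+12\cdot4}{48}=56.$$

## 4. Patterns with disconnected boundary

Suppose at least two vertex classes have non-spherical links, and let $V$ be a smallest such class. Then $|V|\le3$.

The class $V$ is not the vertex set of a face, since that face would have no partner. Nor is it an adjacent pair. In that case the two faces containing the pair would be folded together, so the link would be an orientable surface made of two bigons, hence a sphere. Three cases remain.

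In the tables, $A,B,C,D$ denote the four face pairings. Following each edge class around gives a word whose length is the size of the class. These words are the relators of the dual presentation of $\pi_1M$. The boundary types follow from (1) and the link count in §1.

### Case I: $V=\{N\}$

The link is a square with opposite sides glued, so

$$A:apb\to drc,\qquad B:bqc\to asd.$$

These gluings identify all equatorial vertices and give the relator $AB^{-1}A^{-1}B$.

Number the vertices of each lower face $0,1,2$ in positive order, starting at $S$. A gluing of lower faces has the form $i\mapsto k-i \pmod 3$. Rotations about the polar axis preserve $k$, and reflections fixing $N$ negate it.

Up to symmetry, we thus choose whether adjacent or opposite lower faces are paired, together with one of the unordered pairs $\{0,0\},\{0,1\},\{1,1\},\{1,-1\}$. This gives eight classes.

| no. | $C$ | $D$ | further relators | $\partial M$ |
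|---|---|---|---|---|
| 1 | $xpw\to xqy$ | $zry\to zsw$ | not needed ($n_0=3$, $n_1=5$) | $\Sigma_1$ |
| 2 | $xpw\to xqy$ | $zry\to swz$ | $C,\ ADCD^2B^{-1}C^{-1}$ | $\Sigma_1\sqcup\Sigma_1$ |
| 3 | $xpw\to qyx$ | $zry\to swz$ | $ADC^2BD^{-2}C^{-1}$ | $\Sigma_2\sqcup\Sigma_1$ |
| 4 | $xpw\to qyx$ | $zry\to wzs$ | $AD^2C^2BD^{-1}C^{-1}$ | $\Sigma_2\sqcup\Sigma_1$ |
| 5 | $xpw\to yrz$ | $yqx\to zsw$ | $AC^{-1},\ BD^{-1},\ CDC^{-1}D^{-1}$ | $\Sigma_1\sqcup\Sigma_1$ |
| 6 | $xpw\to yrz$ | $yqx\to swz$ | $AC^{-1},\ DCD^{-1}CDB^{-1}$ | $\Sigma_1\sqcup\Sigma_1$ |
| 7 | $xpw\to rzy$ | $yqx\to swz$ | $AC^{-1}DC^{-1},\ BD^{-1}C^{-1}D^{-1}$ | $\Sigma_1\sqcup\Sigma_1$ |
| 8 | $xpw\to rzy$ | $yqx\to wzs$ | $CD,\ AC^{-1}DB^{-1}DC^{-1}$ | $\Sigma_1\sqcup\Sigma_1$ |

### Case II: $V=\{N,S\}$

Poles go to poles, so the pairing of the faces determines the pattern. The polar link is a torus made of two squares, so the non-equatorial edges form two classes. Suppose the equator has $m_0$ vertex classes and $m_1$ edge classes. Then (1) gives $g=2+m_0-m_1$, so we need $m_0\ge m_1$.

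First suppose each $T_i$ is paired with some $U_{\sigma(i)}$. If $\sigma$ is a cyclic shift, the polar link is a sphere. Up to symmetry, the other possibilities are:

| $\sigma$ | $(12)$ | $(13)$ | $(12)(34)$ | $(123)$ | $(1243)$ |
|---|---|---|---|---|---|
| $(m_0,m_1)$ | $(2,3)$ | $(2,3)$ | $(1,2)$ | $(1,2)$ | $(1,1)$ |

Only the last qualifies. It is no. 9 below.

Otherwise there is exactly one pair of upper faces and one pair of lower faces. If both are adjacent pairs, the polar link again consists of two bigons. So we may assume $T_1$ is paired with $T_3$. Up to symmetry, the possibilities are:

| remaining pairs | $(m_0,m_1)$ |
|---|---|
| $U_1U_3,\ T_2U_2,\ T_4U_4$ | $(2,3)$ |
| $U_1U_3,\ T_2U_4,\ T_4U_2$ | $(1,2)$ |
| $U_1U_2,\ T_2U_3,\ T_4U_4$ | $(1,2)$ |
| $U_1U_2,\ T_2U_4,\ T_4U_3$ | $(1,1)$ |
| $U_2U_4,\ T_2U_1,\ T_4U_3$ | $(1,1)$ |

The last two qualify. They are nos. 10 and 11.

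### Case III: $V=\{N,1,S\}$

By minimality of $V$, the other class is $\{2,3,4\}$. The four faces at vertex 1 are paired among themselves, preserving the edge set $\{a,w\}$. Pairing adjacent faces would give two folds and leave vertex 1 in a class by itself. So the pairs are $T_1U_4$ and $T_4U_1$. The same argument at vertex 3 forces $T_2U_3$ and $T_3U_2$. This is no. 12.

| no. | $A,\ B,\ C,\ D$ | relators |
|---|---|---|
| 9 | $apb\to xqy,\ bqc\to zsw,\ crd\to wpx,\ dsa\to yrz$ | $BC^{-1},\ ABDC,\ AD^{-1}CA^{-1}DB^{-1}$ |
| 10 | $apb\to drc,\ bqc\to zsw,\ xpw\to xqy,\ dsa\to yrz$ | $C,\ AD^{-1}B^{-1}C^{-1},\ ADC^{-1}B^{-1}A^{-1}BD^{-1}$ |
| 11 | $apb\to drc,\ bqc\to wpx,\ yqx\to zsw,\ dsa\to yrz$ | $AD^{-1}C^{-1}B,\ ADCD^{-1},\ ABCB^{-1}$ |
| 12 | $apb\to wzs,\ dsa\to pxw,\ bqc\to yrz,\ crd\to xqy$ | $AB^{-1},\ CD,\ AC^{-1}DB^{-1}A^{-1}CD^{-1}B$ |

Each of these has two vertex classes, both with torus links. The sizes of their vertex and edge classes distinguish them from each other and from nos. 1–8.

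Thus the patterns with disconnected boundary form two classes with boundary $\Sigma_2\sqcup\Sigma_1$ and nine with boundary $\Sigma_1\sqcup\Sigma_1$. Together with Lemma 1 and §2, this proves part 1 of the Theorem.

## 5. The 58 manifolds with $g=3$

### Hyperbolic structures

In the Klein model, take the octahedron with vertices $\pm te_i$, where $1<t<\sqrt2$. Truncate it by the polar planes $\xi_i=\pm1/t$. These planes are pairwise disjoint in hyperbolic space and are orthogonal to the faces they meet. The dihedral angle $\theta$ at the original edges satisfies

$$\cos\theta=\frac{t^2-1}{3-t^2}.$$

So $\theta$ decreases from $\pi/2$ to $0$. Choose $t$ with $\theta=\pi/6$. Every face pairing is realized by an isometry, and a single edge class has total angle $2\pi$. Hence all 56 manifolds of §3 are hyperbolic with geodesic boundary.

For nos. 3 and 4, replace the vertex $N=te_3$ by the ideal point $e_3$, and truncate only the other five vertices. The lower faces are unchanged. The upper faces lie in the planes $\pm\xi_1\pm\xi_2+t\xi_3=t$. Adjacent upper faces are orthogonal, and each meets the equatorial plane at an angle $\psi$ with $\cos\psi=t/\sqrt2$.

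The class $\{a,b,c,d\}$ therefore has total angle $2\pi$. The class of the other eight edges has total angle $6\theta+4\psi$. This varies continuously from $4\pi$ to $0$, so we can choose $t$ to make it $2\pi$.

The pairings $A$ and $B$ are restrictions of reflections preserving the polyhedron and the horospheres at $N$. So the cusp is complete, and both manifolds are hyperbolic.

### The manifold determines the pattern

Let $P$ be either truncated polyhedron, with quotient map $\pi:P\to M$. Here $\partial M$ means the geodesic boundary. Let $E$ be the set of unit vectors pointing to the truncated vertices, so $|E|$ is 6 or 5.

**Lemma 2.** The point $\pi(0)$ is the only point with at least five shortest paths to $\partial M$. The initial directions of these paths form the set $E$.

*Proof.* The distance $d_e(\xi)$ from $\xi\in P$ to the truncation plane belonging to $e\in E$ satisfies

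$$\sinh d_e(\xi)=\frac{1-t\,\xi\cdot e}{\sqrt{t^2-1}\,\sqrt{1-|\xi|^2}}.$$

The nearest planes are thus those maximizing $\xi\cdot e$. The perpendicular to a nearest plane runs along the Euclidean segment from $\xi$ towards $te$. It stays in $P$, because the octahedron is convex and no other truncation plane is closer.

If $\xi$ lies in an original face or edge, its nearest planes belong to vertices of that face or edge. The perpendiculars then lie in that face or edge, and the gluings match them.

Consequently $\delta=\min_e d_e$ descends to a 1-Lipschitz function on $M$ that vanishes on $\partial M$. This gives $\delta\le d(\cdot,\partial M)$, and the perpendiculars give equality.

Along any shortest path to $\partial M$, the function $\delta$ decreases at unit speed. Lifting an initial segment to $P$ shows that the path is one of the perpendiculars just described.

A point of an original face or edge therefore has at most three shortest paths. At an interior point, five of the numbers $\xi\cdot e$ can be equal only if $\xi=0$. At $0$ they are all equal. ∎

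Suppose two of the 58 manifolds are homeomorphic. They have the same boundary, so they are quotients $\pi,\pi'$ of the same $P$. By rigidity there is an isometry $h$ between them.

By Lemma 2, $h$ takes $\pi(0)$ to $\pi'(0)$, and its derivative permutes $E$. This derivative is therefore that of a symmetry $\gamma$ of $P$. The equality $h\pi=\pi'\gamma$ holds near $0$, and it extends along geodesics to all of $P$. So $\gamma$ carries one pattern to the other. This proves part 2.

## 6. The nine patterns with two boundary tori

Write $D_4$ for the dihedral group of order 8. In this group, squares and commutators are central, and conjugate elements commute.

### The hyperbolic pair

In nos. 7 and 11, every edge class has size four. The regular ideal octahedron has right dihedral angles, and its symmetric horospherical sections match under all face pairings. So both manifolds are complete hyperbolic.

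The group of no. 7 is $\langle C,D\mid[CD^{-1}C,\,DCD]\rangle$. In $D_4$ this relation forces $C$ and $D$ to commute, so the group does not surject onto $D_4$.

The group of no. 11 does surject onto $D_4$. Send $A$ and $C$ to a rotation $\rho$ of order four, $D$ to a reflection $\tau$, and $B$ to $\rho\tau\rho^{-1}$. Hence the two manifolds are distinct.

### The other seven

Put $G_{m,n}=\langle u,v\mid[u^m,v^n]\rangle$. Eliminating generators gives the following groups.

| no. | eliminations | $(u,v)$ | group |
|---|---|---|---|
| 5 | $C=A,\ D=B$ | $(A,B)$ | $G_{1,1}$ |
| 10 | $C=1,\ B=AD^{-1}$ | $(A,D)$ | $G_{1,2}$ |
| 2 | $C=1,\ B=AD^3$ | $(A,D)$ | $G_{1,3}$ |
| 8 | $C=D^{-1},\ B=D^2AD^2$ | $(AD^2,D)$ | $G_{2,2}$ |
| 9 | $C=B,\ D=(BAB)^{-1}$ | $(AB,B)$ | $G_{2,2}$ |
| 12 | $B=A,\ C=D^{-1}$ | $(A,D)$ | $G_{2,2}$ |

For no. 6, eliminate $B$ and $C$ and put $A'=DAD^{-1}$. The group becomes

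$$H=\langle A,A',D\mid AA'A=A'AA',\ DAD^{-1}=A'\rangle,$$

an HNN extension of the trefoil group.

None of these manifolds is hyperbolic. Transitivity of commutation would make $G_{m,n}$ abelian. It fails in $H$, because the trefoil group is non-abelian and has non-trivial centre.

The groups $G_{1,1},G_{1,2},G_{1,3},G_{2,2},H$ have respectively $18,30,24,36,30$ homomorphisms to the symmetric group $S_3$. Also, $G_{1,2}$ surjects onto $D_4$. The group $H$ does not: in $D_4$ its relations force $A=A'$, so the image is abelian. The five groups are therefore distinct.

It remains to prove the following.

**Lemma 3.** Nos. 8, 9 and 12 give homeomorphic manifolds.

*Proof.* Each manifold is a genus-4 handlebody with three 2-handles attached along the listed relators. Each elimination above uses a relator that crosses the relevant meridian disc exactly once, so it is a handle cancellation. Each manifold is thus a genus-2 handlebody with one 2-handle. Up to conjugacy and inversion, the attaching curve represents $u^2v^2u^{-2}v^{-2}$ in a free basis. We show that this determines the curve up to a homeomorphism of the handlebody.

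Each of the maps $u\mapsto uv^{\pm1}$ and $v\mapsto vu^{\pm1}$ increases the cyclic length of this word from 8 to 10. Signed permutations preserve the cyclic word up to inversion. By the theorems of Whitehead and Zieschang, some meridian system reads exactly this word, without cancellation.

Cut along that system. We get a sphere with holes $u^\pm,v^\pm$ and eight arcs:

* one arc from each $u$-hole to each $v$-hole;
* two arcs from $u^+$ to $u^-$;
* two arcs from $v^+$ to $v^-$.

The first four arcs, together with the holes, separate the sphere into two discs. Since the arcs are disjoint, the two $u^+u^-$ arcs are parallel in one disc, and the two $v^+v^-$ arcs are parallel in the other. This picture is unique up to homeomorphism.

Number the four endpoints around each $u$-hole, starting with the arc to $v^+$ and continuing through the two parallel arcs. By orientability, the holes are reglued by a shift $i\mapsto i+k\pmod4$. If $k=0$, each parallel arc closes up by itself. If $k=\pm1$, the word contains $u^{3}$ or $u^{-3}$. Hence $k=2$.

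The same argument applies to the $v$-holes. So the handlebody with its attaching curve is unique up to homeomorphism. ∎

These seven patterns therefore give exactly five manifolds, all non-hyperbolic. This proves part 3. ∎

## 7. What is not proved

The remaining $298-56-2-9=231$ patterns have boundary $\emptyset$, $\Sigma_1$ or $\Sigma_2$. According to [HPP], they give 126 manifolds, of which 72 are hyperbolic. I have not found a simpler proof of those three rows, so the total of 191 still depends on the computations in [HPP].
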